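\documentclass[11pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pts}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\vb}{{\bf V}}
\def\eps{{\varepsilon}}
\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\begin{document}

\title{Collinear Points in Sets with Few Distinct Distances in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $d\ge 3$, a set of $n$ points in $\RR^d$ with the asymptotically minimal number $\Theta(n^{2/d})$ of distinct distances has polynomially many points on a line.
Up to polylogarithmic factors, we find $n^{1/6}$ collinear points in $\RR^3$ and $n^{1/d-O(1/d^2)}$ collinear points in $\RR^d$.
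The integer lattice has $n^{1/d}$.
This settles, in every dimension above two, the analogue of the first step that Erd\H os proposed for characterizing the optimal sets.
We also show that among any $n$ points in $\RR^3$ with no three collinear, some point determines $n^{18/25-o(1)}$ distinct distances.

The rich lines are obtained as intersections of perpendicular bisectors that are close to each other in the dual space.
\end{abstract}

\section{Introduction}

The \emph{distinct distances problem} of Erd\H os asks how few distances $n$ points in $\RR^d$ can span.
Erd\H os \cite{erd46} noted that a cubical section of the integer lattice spans $O(n/\sqrt{\log n})$ distances when $d=2$ and $O(n^{2/d})$ distances when $d\ge 3$.
He conjectured that no set does asymptotically better.

In the plane, Guth and Katz \cite{GK15} proved a lower bound of $\Omega(n/\log n)$.
For $d\ge 3$, the record was held for a long time by the recursions of Solymosi and Vu \cite{SV08}, which improved on the bounds of Aronov, Pach, Sharir, and Tardos \cite{APST04}.
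Bardwell-Evans and Sheffer \cite{BES19} reduced the problem to an incidence problem with flats.
In 2026, Tidor, Yu, and Zakharov \cite{TYZ26} used these flats to prove the bound $n^{2/3-o(1)}$ in $\RR^3$, and a preprint of OpenAI \cite{OAI26} then established $\Omega(n^{2/d})$ for every $d\ge 3$.
We therefore call a set of $n$ points in $\RR^d$, where $d\ge3$, \emph{near-optimal} if it spans $O(n^{2/d})$ distinct distances.

These lower bounds do not describe the near-optimal sets.
Erd\H os \cite{erd86} asked whether the optimal planar sets must have a lattice structure.
As a first step, he suggested proving that such a set has $\Omega(\sqrt n)$ points on a line, or even just $n^{\eps}$.
An argument of Szemer\'edi gives $\Omega(\sqrt{\log n})$ collinear points (see \cite[Chapter 13]{PA95}).
For bounds in the opposite direction, see Sheffer, Zahl, and de Zeeuw \cite{SZZ16}.

In $\RR^3$, Solymosi and Vu \cite[Theorem 2.2]{SV08} showed that a set with at most $\ell$ points on every line spans $\Omega(n^{2/3}/\ell^{1/3})$ distances.
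This bound stops exactly at the value attained by the lattice, so it allows near-optimal sets with only $O(1)$ points on every line.
Our main result is that near-optimal sets have polynomially many collinear points, in every dimension $d\ge 3$.\footnote{The notations $O^*(\cdot)$ and $\Omega^*(\cdot)$ hide powers of $\log n$. All hidden constants and exponents may depend on $d$.}

\begin{theorem} \label{th:Structure}
Set $c_3=1/6$, and for $d\ge 4$ set
\[ c_d = \frac{1}{d}\left(\frac{d-2}{d-1}\right)^2. \]
Let $d\ge 3$ and let $\pts$ be a set of $n$ points in $\RR^d$ that spans $O(n^{2/d})$ distinct distances.
Then some line contains $\Omega^*(n^{c_d})$ points of $\pts$.
Moreover, there are $O^*(n^{1-c_d})$ lines that cover all but $n/\log n$ of the points of $\pts$.
\end{theorem}

We deduce Theorem \ref{th:Structure} from two lower bounds for distances measured from a single point.
Let $D(\pts)$ be the maximum, over $x\in\pts$, of the number of distinct distances between $x$ and the other points of $\pts$.

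\begin{theorem} \label{th:R3}
Let $\pts$ be a set of $n$ points in $\RR^3$ with at most $\ell$ on a line, where $2\le \ell\le n^{1/3}$. Then
\[ D(\pts)=\Omega^*\left(n^{18/25}/\ell^{8/25}\right). \]
\end{theorem}

\begin{theorem} \label{th:Rd}
Let $d\ge 2$ and set $\eps=(d-2)/(d-1)^2$.
Let $\pts$ be a set of $n\ge 2$ points in $\RR^d$ with at most $\ell$ on a line. Then
\[ D(\pts)=\Omega^*\left(\left(n^{2+\eps}/\ell\right)^{1/(d+\eps)}\right). \]
\end{theorem}

{\bf Remarks.}
(i) The lattice shows that $c_d$ cannot be replaced with a number larger than $1/d$.
Our exponent is half of this value when $d=3$, and $dc_d\to 1$ as $d\to\infty$.
We do not reach the exponent $1/d$, and we do not prove a lattice structure. \\
(ii) The case $\ell=2$ is the higher-dimensional form of Szemer\'edi's problem on sets with no three collinear points.
For such sets we get the exponent $18/25$ in $\RR^3$, and the exponent $2/d+(1-o(1))/d^2$ for large $d$.
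We know of no earlier bound for this problem with an exponent above $2/d$. \\
(iii) Theorem \ref{th:Structure} is stable: if $D(\pts)\le n^{2/d+\delta}$ with $\delta\ge0$, then some line contains $\Omega^*(n^{c_d-(d+1)\delta})$ points. \\
(iv) Our proofs do not use the results of \cite{OAI26,TYZ26}. They give nothing new for the planar question of Erd\H os.
\vspace{1.5mm}

Our starting point goes back to Sz\'ekely \cite{Szekely97}, Solymosi and T\'oth \cite{ST01}, and Solymosi and Vu \cite{SV08}.
When there are few distances, two nearby points are equidistant from many points of $\pts$, so their bisector is rich.
For a near-optimal set, intersecting $d-1$ typical bisectors of this kind only guarantees a line with a constant number of points.
We instead intersect bisectors that are close to each other in the dual space.
This gains a power of the number of distinct rich bisectors through a typical point.
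In $\RR^3$ we obtain a better lower bound for that number by recovering a point from four reflections.
The idea of recovering a point from several bisectors appears in the planar argument of \cite{ST01}.

In Section \ref{sec:Prelim} we collect the partitioning tools.
Theorem \ref{th:R3} is proved in Section \ref{sec:R3}, and Theorem \ref{th:Rd} in Section \ref{sec:Rd}.
These two sections can be read independently.
In Section \ref{sec:Structure} we derive Theorem \ref{th:Structure}.

\section{Preliminaries: Partitions} \label{sec:Prelim}

Throughout, $n=|\pts|$ is sufficiently large and $\lambda=\log_2 n$.
We write $A\lesssim B$ for $A=O^*(B)$, and $A\approx B$ when $A\lesssim B\lesssim A$.
We set
\[ D=D(\pts) \qquad \text{and} \qquad k=n/D. \]
The hyperplane that bisects two distinct points $a,b$ is denoted by $\sigma_{ab}$.
For $E\subseteq \pts^2$ we write $E_x=\{y :\, (x,y)\in E\}$.

A line contains at most $D+1$ points of $\pts$.
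Inside a $j$-flat, the distances from $j$ affinely independent points determine a point up to a reflection.
Applying this to the affine span of $\pts\subset\RR^d$ gives $n=O(D^d)$, that is,
\begin{equation} \label{eq:Trivial}
k=O(D^{d-1}).
\end{equation}
We also use the Szemer\'edi--Trotter theorem \cite{SzT83}: in any dimension, the number of lines that contain at least $j\ge2$ points of $\pts$ is $O(n^2/j^3+n/j)$.

\parag{Duality.}
After a generic rotation, each of the finitely many hyperplanes that we consider has an equation $x_d=a_1x_1+\cdots+a_{d-1}x_{d-1}+a_d$.
Its \emph{dual point} is $(a_1,\ldots,a_d)$.
The hyperplanes through a point $x$ correspond to the points of a hyperplane $x^*$.
Hyperplanes through $x$ have linearly independent normals if and only if their dual points are affinely independent.

\parag{Polynomial partitioning.}
Let $\vb(f)$ be the zero set of a nonzero polynomial $f$ on $\RR^e$.
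The \emph{cells} of $f$ are the connected components of $\RR^e\setminus \vb(f)$.

\begin{theorem}[Guth and Katz \cite{GK15}] \label{th:Partition}
For every finite $Y\subset\RR^e$ and $r\ge 1$, there is a nonzero polynomial of degree $O(r)$ each of whose cells contains at most $|Y|/r^e$ points of $Y$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem A.2]{SoT12}}] \label{th:Cells}
A nonzero polynomial on $\RR^e$ of degree $O(r)$, where $r\ge1$, has $O(r^e)$ cells.
The zero set of a nonzero polynomial of degree at most two meets $O(r^{e-1})$ of them.
\end{theorem}

We apply Theorem \ref{th:Partition} only to \emph{generic} sets, whose coordinates are algebraically independent over $\QQ$.
No nonzero polynomial of degree $r$ vanishes on $\binom{r+e}{e}$ points of a generic set, since the corresponding evaluation determinant is nonzero.
Hence only $O(r^e)$ points lie outside the cells.

The next lemma is a variant of Matou\v sek's partition theorem \cite{Mat92}.
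It involves a size parameter $s$ and a small constant $c>0$ that depends only on the dimension.
We say that a polynomial $q$ \emph{crosses} a part unless the part has at least $cs$ points and $q$ has the same sign at all of them.
Here zero counts as a sign.

\begin{lemma} \label{le:Signs}
Let $e\ge2$, let $Y$ be a multiset of at most $N$ points in $\RR^e$, and let $s\ge1$.
Given finitely many polynomials of degree at most two, we can partition $Y$ into parts of size at most $s$ so that each of the polynomials crosses $O(1+(N/s)^{1-1/e})$ parts.
\end{lemma}
\begin{proof}
If $s$ is below a large constant $s_0$, we use singletons and take $c\le 1/s_0$.
If $|Y|\le s$, we use a single part.
Otherwise, we move each $y\in Y$ to a nearby point $\hat y$ so that the new set is generic.
For a small $\delta>0$ and a small enough perturbation, every given polynomial $q$ satisfies $|q(\hat y)|<\delta$ when $q(y)=0$, and $\pm q(\hat y)>\delta$ when $\pm q(y)>0$.

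We apply Theorem \ref{th:Partition} with $r^e=|Y|/s$.
There are $O(|Y|/s)$ cells and $O(|Y|/s)$ points outside the cells.
If $s_0$ is large and $c$ is small, then at least half of the points lie in cells with at least $cs$ points.
These cells become parts.
If $q$ takes two different signs on such a part, then its cell meets $\vb(q-\delta)$ or $\vb(q+\delta)$.
By Theorem \ref{th:Cells}, this happens for $O((|Y|/s)^{1-1/e})$ parts.
We repeat the process with the remaining points.
The crossing numbers are bounded by a geometric series.
\end{proof}

We say that a sphere or a flat $\gamma$ \emph{crosses} a part if it meets the part, unless the part is contained in $\gamma$ and has at least $cs$ points.

\begin{lemma} \label{le:Surfaces}
Let $1\le j\le d-1$, let $Y$ be a multiset of at most $N$ points in $\RR^d$, and let $s\ge1$.
Given finitely many $j$-dimensional spheres or flats, we can partition $Y$ into parts of size at most $s$ so that each of them crosses $O(1+(N/s)^{j/(j+1)})$ parts.
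\end{lemma}
\begin{proof}
Consider a generic linear map $\pi:\RR^d\to\RR^{j+1}$.
For each given $\gamma$, the image $\pi(\gamma)$ is an ellipsoid or a hyperplane.
If $y\in Y\setminus \gamma$, then the directions from $y$ to $\gamma$ form a subset of dimension at most $j$ of the projective space of dimension $d-1$.
The kernel of $\pi$ has projective dimension $d-j-2$, so it misses this subset.
Thus $y\in\gamma$ if and only if $\pi(y)\in\pi(\gamma)$.
We apply Lemma \ref{le:Signs} to $\pi(Y)$.
\end{proof}

\section{Few distances in $\RR^3$} \label{sec:R3}

In this section we prove Theorem \ref{th:R3}.
We first bound the incidences with rich planes.
Bounds of this form appear in \cite{BK03,EGS90}.
We include a proof because we need the dependence on $\ell$.

\begin{lemma} \label{le:RichPlanes}
Let $\pts$ be a set of $n$ points in $\RR^3$ with at most $\ell$ on a line.
Let $\Sigma$ be a finite set of planes, each containing at least $t$ points of $\pts$, where $t/\ell$ exceeds a sufficiently large constant.
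Then there are $O(\ell^2n^3/t^4+n)$ incidences between $\pts$ and $\Sigma$.
\end{lemma}
\begin{proof}
Let $I\ge t|\Sigma|$ be the number of incidences, and set $s=t/(2\ell)$, so that $cs\ge2$.
We apply Lemma \ref{le:Signs} to the dual points of $\Sigma$ and to the linear polynomials that define the planes $x^*$, for $x\in\pts$.
Let $w$ be the number of planes of a part that contain $x$.
We always have $w\le 1+w(w-1)$.
If $x^*$ does not cross the part, then $w\ne1$, so $w\le w(w-1)$.
Two planes share at most $\ell$ points of $\pts$, so the sum of $w(w-1)$ over all points and parts is at most $\ell s|\Sigma|\le I/2$.
Therefore
\[ I=O\left(n+n(|\Sigma|/s)^{2/3}\right)=O\left(n+n(I\ell/t^2)^{2/3}\right), \]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:R3}]
The assertion is equivalent to
\begin{equation} \label{eq:GoalR3}
k^{25}\lesssim \ell^8n^7.
\end{equation}
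We may thus assume that $k^{25}\ge \ell^8n^7$.
Since $\ell\le n^{1/3}$, this gives
\begin{equation} \label{eq:kLarge}
k\ge n^{7/25} \qquad\text{and}\qquad k\ge n^{4/75}\ell.
\end{equation}

Here is the plan.
For a typical point $x$, we find many non-coplanar quadruples of nearby points on spheres centered at $x$.
The bisectors of the four sides of such a quadruple are rich, and they almost determine the quadruple.
Lemma \ref{le:RichPlanes} then bounds the number of quadruples.
Nearby points of a sphere may all be cocircular, so we work at two scales: the last scale before this happens, and a finer scale along the circles.

\parag{Classes.}
Set $r_i=2^i$ and $m_i=k/r_i^2$.
We consider the \emph{levels} $0\le i\le L$, where $L$ is the largest integer with $m_L\ge\lambda^{20}$.
Then $L+2\le\lambda$.
By \eqref{eq:Trivial}, we have $r_i\le D$ and $r_i^3\le n$.

For each $x\in\pts$, we choose at most $D$ spheres centered at $x$ that avoid $\pts$ and separate the points of $\pts$ according to their distance from $x$.
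We move each $y\in \pts$ to a nearby point $\hat y$, without meeting any of these spheres or any bisector $\sigma_{ab}$ (with $a,b\in\pts$) that does not contain $y$.
We take the coordinates of the points $\hat y$ to be algebraically independent over the field generated by the coordinates of $\pts$.

Let $f_i$ be the polynomial given by Theorem \ref{th:Partition} for the points $\hat y$ and $r=r_i$.
Its cells, together with a singleton for each $\hat y\in\vb(f_i)$, define a partition $\CC_i$ of $\pts$ into parts of size at most $n/r_i^3$.

We also partition the directions around each $x\in\pts$.
For $p\in\RR^3$ with $p_3\neq x_3$, set
\[ \pi_x(p)=\left(\frac{p_1-x_1}{p_3-x_3},\frac{p_2-x_2}{p_3-x_3}\right). \]
Let $g_{x,i}$ be the polynomial given by Theorem \ref{th:Partition} for the planar points $\pi_x(\hat y)$ and $r=r_i$.
Then
\[ F_{x,i}(p)=\prod_{j=0}^{i} f_j(p)\,(p_3-x_3)^{1+\deg g_{x,j}}\,g_{x,j}(\pi_x(p)) \]
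is a polynomial of degree $O(r_i)$.

We say that $y,y'\in\pts\setminus\{x\}$ are in the same \emph{class} of level $i$ around $x$ if $|xy|=|xy'|$ and the points $\hat y,\hat y'$ are in the same cell of $F_{x,i}$.
A point with $F_{x,i}(\hat y)=0$ forms its own class.
We denote the class of $y$ by $K_i(x,y)$.
It is contained in a part of $\CC_i$ and in the class of $y$ at every lower level.
A cell that meets $j$ of the separating spheres contains at most $j+1$ classes.
By Theorem \ref{th:Cells}, the number of classes of level $i$ around $x$ is
\begin{equation} \label{eq:NumClasses}
O(r_i^3+Dr_i^2)=O(n/m_i).
\end{equation}

\parag{Good pairs.}
Set $t_i=kr_i/\lambda^8$.
A pair $(x,y)$ of distinct points of $\pts$ is \emph{good} if it has the following properties.
\begin{itemize}
\item[(a)] The line $xy$ contains at most $\lambda^2$ points of $\pts$.
\item[(b)] At every level, $|K_i(x,y)|\ge m_i/\lambda^3$.
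\item[(c)] At every level, there are at most $|K_i(x,y)|/\lambda^2$ points $y'\in K_i(x,y)\setminus\{y\}$ such that $\sigma_{yy'}$ contains fewer than $t_i$ points of $\pts$.
\end{itemize}
A dyadic sum of the Szemer\'edi--Trotter bound shows that $O(n^2/\lambda^2+n\ell)$ pairs violate (a).
By \eqref{eq:NumClasses}, $O(n^2/\lambda^2)$ pairs violate (b).
A pair that satisfies (b) and violates (c) at level $i$ gives at least $m_i/\lambda^5$ triples $(x,y,y')$ as in (c).
Since $x\in\sigma_{yy'}$, the total number of such triples is at most $n\cdot(n/r_i^3)\cdot t_i=n^2m_i/\lambda^8$.
Thus there are at most $n^2/\lambda^3$ such pairs at each level.
We conclude that all but $O(n^2/\lambda^2)$ of the pairs are good.

A pair $(x,y)$ is \emph{circular} at level $i$ if some circle through $y$ contains at least $|K_i(x,y)|/\lambda^2$ points of $K_i(x,y)$.
The \emph{type} of a pair is the first level at which it is circular, or $L+1$ if there is no such level.
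We fix a type $i$ such that the set $E$ of good pairs of type $i$ satisfies $|E|\ge n^2/(2\lambda)$.

\begin{lemma} \label{le:Groups}
Set $j=\min\{i,L\}$.
There exist $E'\subseteq E$ with $|E'|\ge n^2/(4\lambda)$, and a number $t'$ with
\[ t'\approx k^2/r_j \qquad\text{and}\qquad t'\lesssim\sqrt{n\ell}, \]
that satisfy the following.
Every set $E'_x$ is a disjoint union of \emph{groups}.
Each group has at least three points and is contained in a class of level $j$ around $x$.
The bisector of any two points of a group contains at least $t'$ points of $\pts$.
\end{lemma}
\begin{proof}
We first construct a partition $\DD$ of $\pts$ into parts of size at most $s$, for a suitable $s$.
After discarding at most $n\ell$ pairs, we will split each $E_x$ into $O(n/\lambda^4)$ groups, each contained in a class of level $j$ and in a part of $\DD$.

If $i=L+1$, we take $\DD=\CC_L$ and $s=n/r_L^3$.
The groups are the intersections of $E_x$ with the classes of level $L$.

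Next assume that $i\le L$.
Set $u=m_i/\lambda^{10}$ and $s=\max\{n^{1/4},\,n/(r_i^3u^2)\}$.
We obtain $\DD$ by applying Lemma \ref{le:Surfaces} to each part of $\CC_i$, with all of the circles spanned by $\pts$.
A circle crosses $O(u)$ of the new parts inside each part of $\CC_i$.
For $(x,y)\in E$, we fix a circle $\gamma$ that shows that $(x,y)$ is circular at level $i$.
By (b), this circle contains at least three points of $K_i(x,y)$, so $x$ lies on the axis of $\gamma$.
Since three points determine a circle, each class uses $O(\lambda^6)$ circles.

If $\gamma$ does not cross the part of $\DD$ that contains $y$, then this part lies on $\gamma$ and has at least three points.
In this case $y$ determines $\gamma$, so there are at most $\ell$ options for $x$.
We discard these pairs.
We group the remaining points of $E_x$ by their class, their circle, and their part of $\DD$.
The number of groups is $O((n/m_i)\lambda^6u)=O(n/\lambda^4)$, as promised.

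In both cases, set $t'=n/(s\lambda^3)$.
We discard $(x,y)$ if some other point $y'$ in the part of $y$ satisfies that $\sigma_{yy'}$ contains $x$ and has fewer than $t'$ points of $\pts$.
This removes at most $nst'=n^2/\lambda^3$ pairs.
We then discard the groups with fewer than three remaining points, and let $E'$ be the set of surviving pairs.

Every $(x,y)\in E'$ extends to a triple $y,y',y''$ from one group.
These three points lie on a sphere, so they are not collinear, and $x$ lies on the axis of their circle.
Thus $|E'|\le ns^2\ell$.
This gives $s\gtrsim\sqrt{n/\ell}\ge n^{1/3}$ and $t'\lesssim \sqrt{n\ell}$.
In particular, when $i\le L$ we have $s=n/(r_i^3u^2)$, so $t'\approx r_i^3m_i^2=k^2/r_i$.
When $i=L+1$ we have $m_L\approx1$, so $t'\approx r_L^3\approx k^2/r_L$.
\end{proof}

If $i=0$, then Lemma \ref{le:Groups} gives $k^4\lesssim n\ell$.
Hence $k^{32}\lesssim n^8\ell^8$, and \eqref{eq:GoalR3} follows since $k^7\ge n$.
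From now on we assume that $i\ge1$.
We write $r=r_{i-1}$, $m=m_{i-1}$, and $t=t_{i-1}$, and the word ``class'' refers to level $i-1$.
Since $r^2\le k$, we have
\begin{equation} \label{eq:tt}
tt'\approx k^3 \qquad\text{and}\qquad k\lesssim t\lesssim t'\lesssim\sqrt{n\ell}.
\end{equation}

\parag{Choosing a center.}
Let $\Sigma$ be the set of bisectors of pairs of points of $\pts$ that contain at least $t$ points of $\pts$.
Define $\Sigma'$ in the same way, with $t'$ in place of $t$.
By \eqref{eq:kLarge} and \eqref{eq:tt}, Lemma \ref{le:RichPlanes} applies to both sets, and the term $n$ in its bound can be absorbed.
At least $n/(8\lambda)$ points $x$ satisfy $|E'_x|\ge n/(8\lambda)$.
By Markov's inequality, we can fix one of them that lies on $M$ planes of $\Sigma$ and on $M'$ planes of $\Sigma'$, where
\begin{equation} \label{eq:MM}
M\lesssim \ell^2n^2/t^4 \qquad\text{and}\qquad M'\lesssim\ell^2n^2/t'^4.
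\end{equation}

Set $g=g_{x,i-1}$.
Under $\pi_x$, every plane through $x$ other than $p_3=x_3$ becomes a line, which meets $O(r)$ cells of $g$.
A cell of $g$ is \emph{crowded} if it meets more than $\lambda^2M/r$ of the lines that come from $\Sigma$, or more than $\lambda^2M'/r$ of the lines that come from $\Sigma'$.
There are $O(r^2/\lambda^2)$ crowded cells, and they contain $O(n/\lambda^2)$ of the points $\pi_x(\hat y)$.

Let $K$ be a class that meets $E'_x$.
By (b) it is not a singleton, so its perturbed points lie in one cell of $F_{x,i-1}$.
The map $\pi_x$ takes this cell into one cell of $g$, which we call the \emph{cell of $K$}.
For distinct $a,b\in K$, the points $\hat a$ and $\hat b$ are on opposite sides of $\sigma_{ab}$.
Thus the line that comes from $\sigma_{ab}$ meets the cell of $K$.

We discard each class $K$ whose cell is crowded, and each class with $|K\cap E'_x|<|K|/(32\lambda)$.
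At least $n/(16\lambda)$ points of $E'_x$ remain.

\parag{Counting quadruples.}
Let $Q$ be the set of non-coplanar quadruples $(a,b,p,q)$ of points of $E'_x$ that belong to one remaining class and satisfy
\[ \sigma_{ab},\sigma_{pq}\in\Sigma' \qquad\text{and}\qquad \sigma_{bp},\sigma_{qa}\in\Sigma. \]
We bound $|Q|$ from both sides.

For a remaining class $K$, the set $A=K\cap E'_x$ is a union of groups.
Let $\varphi$ be a permutation of $A$ that acts as a cycle on each group.
Fix $y\in A$ and set $T=\{y,\varphi(y),\varphi^2(y)\}$.
Let $Z$ be the set of points of $K$ that either lie on the circle through $T$ or form with a point of $T$ a bisector that is not in $\Sigma$.
Since $(x,y)$ is not circular at level $i-1$, property (c) gives $|Z|\le 4|K|/\lambda^2$.
Thus at least $|K|/(64\lambda)\gtrsim m$ points $p\in A$ satisfy $p,\varphi(p)\notin Z$.

For such a $p$, set $q=\varphi(p)$.
The plane of $T$ meets the sphere that contains $K$ in the circle through $T$, so the line $pq$ is not in this plane.
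It meets the plane in a single point, possibly at infinity, and this point cannot lie on all three side lines of $T$.
Hence one of the pairs
\[ (a,b)\in\left\{(y,\varphi(y)),\ (y,\varphi^2(y)),\ (\varphi(y),\varphi^2(y))\right\} \]
gives a quadruple $(a,b,p,q)\in Q$.
Each quadruple arises from at most two choices of $(y,p)$, so
\begin{equation} \label{eq:LowerQ}
|Q|\gtrsim nm.
\end{equation}

\begin{lemma} \label{le:Reflections}
For $(a,b,p,q)\in Q$, the planes $\sigma_{ab},\sigma_{bp},\sigma_{pq},\sigma_{qa}$ determine the line $xa$.
\end{lemma}
\begin{proof}
We identify each plane with the reflection about it.
The composition $\sigma_{qa}\sigma_{pq}\sigma_{bp}\sigma_{ab}$ preserves orientation and fixes both $x$ and $a$.
If it is not the identity, then its set of fixed points is the line $xa$.

If it is the identity, then $\sigma_{bp}\sigma_{ab}=\sigma_{pq}\sigma_{qa}$.
Since $a\ne p$, the planes $\sigma_{ab}$ and $\sigma_{bp}$ are distinct.
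Both sides are therefore the same nontrivial rotation, and all four planes contain its axis.
Then $a,b,p,q$ lie in one plane orthogonal to this axis, contradicting the definition of $Q$.
\end{proof}

By Lemma \ref{le:Reflections} and (a), the four planes leave at most $\lambda^2$ options for $a$.
The other three points are then obtained by reflecting $a$.
The lines that come from the four planes meet a common cell of $g$ that is not crowded, and $g$ has $O(r^2)$ cells.
Thus
\[ |Q|\lesssim r^2(M/r)^2(M'/r)^2. \]
Combining this with \eqref{eq:tt}, \eqref{eq:MM}, and \eqref{eq:LowerQ} gives
\[ nk=nmr^2\lesssim (MM')^2\lesssim\frac{\ell^8n^8}{(tt')^8}\approx\frac{\ell^8n^8}{k^{24}}. \]
This is \eqref{eq:GoalR3}, and the proof of Theorem \ref{th:R3} is complete.
\end{proof}

\section{Few distances in $\RR^d$} \label{sec:Rd}

In this section we prove Theorem \ref{th:Rd}.
In higher dimensions, nearby points of a sphere can concentrate on subspheres of any dimension.
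Nearby bisectors can similarly concentrate on flats of the dual space.
One lemma handles both issues.
Related degeneracies are treated by Elekes and T\'oth \cite{ET05}.

\subsection{Finding independent neighbors}

In this subsection, the term \emph{$j$-surface} means either always a $j$-dimensional sphere or always a $j$-flat.
A $0$-dimensional sphere is a pair of points.
Given numbers $m,N$, and $u_1,\ldots,u_{d-1}\ge1$, we write
\begin{equation} \label{eq:Params}
\tau_j=\prod_{i=j}^{d-1}u_i,\qquad m_j=m\prod_{i=j}^{d-1}u_i^{-i},\qquad N_j=N\prod_{i=j}^{d-1}u_i^{-i-1}.
\end{equation}
Note that $m_j/N_j=\tau_jm/N$ and that $\tau_1\cdots\tau_{d-1}=\prod_i u_i^i=m/m_1$.

\begin{lemma} \label{le:Flags}
Let $d\ge2$, and let $Y$ be a multiset of at most $N\le n^2$ points in $\RR^d$, with at most $b\ge1$ of them on any $0$-surface.
Let $\SSS$ be a finite nonempty family of $(d-1)$-surfaces, and let $I$ be the set of pairs $(S,y)\in\SSS\times Y$ with $y\in S$.
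Assume that $|I|\ge m|\SSS|$, where $m\ge1$.
Then there exist $u_1,\ldots,u_{d-1}\ge1$ and $E\subseteq I$ with $|E|\gtrsim|I|$ that satisfy the following.
Let $e$ be the largest index with $u_e>1$, or $e=0$ if there is no such index.
\begin{itemize}
\item[(i)] We have $m_1\gtrsim1$. Moreover, $m_1\lesssim b$ or $m_1\gtrsim N_1$.
\item[(ii)] For every $1\le j\le e$ there is a partition $\CC_j$ of $Y$ into parts of size $O(N_j)$.
Every $(S,y)\in E$ has a nonempty set $G_j(S,y)$ of $\Omega^*(m_j)$ points that lie on $S$ and in the part of $y$.
No $(j-1)$-surface contained in $S$ contains more than half of $G_j(S,y)$.
\item[(iii)] If $Y$ has no repeated points and $e\ge1$, then every hyperplane is the bisector of $O(N/u_{d-1})$ pairs of points from a common part of $\CC_1$.
\end{itemize}
\end{lemma}
\begin{proof}
If $m\le b$ or $m\ge N$, we set every $u_j$ to 1.
Otherwise we perform rounds $j=d-1,\ldots,1$, and choose $u_j$ in round $j$.
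At the start of round $j$ we have $b<m_{j+1}<N_{j+1}$, where $m_d=m$ and $N_d=N$.
We also have a set $E\subseteq I$ with $|E|\gtrsim|I|$, a partition of $Y$ into parts of size at most $N_{j+1}$, and $O^*(|I|/m_{j+1})$ \emph{groups}.
Each group is attached to some $S\in\SSS$.
It is a subset of one part, and it lies on a $j$-surface contained in $S$.
For every $(S,y)\in E$, the point $y$ is in a group attached to $S$.
Initially $E=I$, there is one part, and the groups are the sets $Y\cap S$.

\parag{One round.}
For $u=1,2,4,\ldots$, set
\[ m(u)=m_{j+1}/u^j \qquad\text{and}\qquad N(u)=N_{j+1}/u^{j+1}. \]
Let $u^*\ge2$ be the first of these values with $m(u)\le b$ or $m(u)\ge N(u)$.
There are $O(\lambda)$ \emph{scales} $u<u^*$.

At each scale, we refine the current parts by Lemma \ref{le:Surfaces}, with $s=N(u)$ and with the $j$-surfaces of the groups.
We replace a group by its intersections with the $O(u^j)$ new parts that its surface crosses, together with the uncrossed new parts that meet it.
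An uncrossed part that meets the group lies on its surface and has at least $cN(u)>cm(u)$ points.
We keep one copy of such a part for each $S$, so there are at most $|I|/(cm(u))$ of these in total.
Hence there are $O^*(|I|/m(u))$ groups at scale $u$.
For each $(S,y)\in E$, we fix one of them that is attached to $S$ and contains $y$.

We decompose each of these groups greedily.
As long as a $(j-1)$-surface contained in $S$ holds more than half of the remaining points, we remove those points and call them a \emph{thin piece}.
This produces $O(\lambda)$ thin pieces and a possibly empty remainder, the \emph{core}.
We discard $(S,y)$ if at some scale $y$ is in a core of size smaller than $m(u)/\lambda^C$.
For a large enough constant $C$, at most half of $E$ is lost.

We label each remaining pair with the first scale at which $y$ is in a thin piece of its group, or with $u^*$ if there is no such scale.
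Let $u_j$ be the most common label, and keep only the pairs with this label.
If $u_j>1$, we let $\CC_j$ be the partition at scale $u_j/2$, and let $G_j(S,y)$ be the core that contains $y$ at that scale.
If $u_j=u^*$, we stop and set $u_1=\cdots=u_{j-1}=1$.
Otherwise, the partition and the thin pieces at scale $u_j$ are the parts and the groups for the next round.

\parag{The three properties.}
If $j<e$ and $u_j=1$, we set $\CC_j=\CC_{j+1}$ and $G_j=G_{j+1}$.
This is valid because $m_j=m_{j+1}$ and $N_j=N_{j+1}$, and because every $(j-1)$-surface in $S$ lies on a $j$-surface in $S$.
This establishes (ii).

If the process stops with $u_j=u^*$, then (i) follows from the choice of $u^*$.
Otherwise $m_1>b$, and after round 1 the set $E$ is covered by $O^*(|I|/m_1)$ thin pieces with at most $b$ points each.
Then $m_1\lesssim b$, and (i) holds again.

For (iii), in round $d-1$ we use Lemma \ref{le:Signs} directly, and add the bisectors of all pairs of $Y$ to the list of polynomials.
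A bisector of two points of a part crosses this part.
At scale $u$, the parts that it crosses contain $O(u^{d-1}\cdot N/u^d)=O(N/u)$ points, and each point has only one mirror image.
Finally, $\CC_1$ refines the partition of round $d-1$ at scale $u_{d-1}$ or $u_{d-1}/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Rd}}

We may assume that $\ell$ is the maximum number of collinear points of $\pts$, so $\ell\le D+1$.
The assertion of the theorem is equivalent to
\begin{equation} \label{eq:GoalRd}
D^d\ell\gtrsim n^2k^{\eps}.
\end{equation}
We prove it by induction on $d$.
Note that $k\ge 1$ and $\eps<1/(d-1)$.
For $1\le j<d$, a $j$-flat that contains $s$ points of $\pts$ satisfies
\begin{equation} \label{eq:Cap}
s^2\lesssim D^j\ell.
\end{equation}
For $j=1$ this follows from $s\le\ell\le D+1$, and for $j\ge2$ it follows from the induction hypothesis.

We apply Lemma \ref{le:Flags} to $Y=\pts$ and to the spheres that are centered at a point of $\pts$ and contain another one.
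Here $N=n$, $m=(n-1)/D$, and $b=2$.
We identify an incidence $(S,y)$ with the pair $(x,y)$, where $x$ is the center of $S$.
Then $|E|\gtrsim n^2$.
By (ii), no $j$-flat contains more than half of $G_j(x,y)$.
Set
\[ p_j=m_j/N_j\approx\tau_j/D, \]
and note that $p_1\ge p_2\ge\cdots\ge p_{d-1}$.
If $e=0$, then (i) and \eqref{eq:Trivial} give $k\lesssim1$, and \eqref{eq:GoalRd} is immediate.
We thus assume that $e\ge1$.

\parag{Rich flats from simplices.}
Let $0\le f\le\min\{e,d-2\}$.
We choose $(x,y)\in E$ and $y_0\in G_1(x,y)\setminus\{y\}$.
For $j=1,\ldots,f$, we then choose $y_j\in G_j(x,y)$ outside the $j$-flat spanned by $y,y_0,\ldots,y_{j-1}$.
This can be done in $\Omega^*(n^2m_1\prod_{j\le f}m_j)$ ways, while the tuple $(y,y_0,\ldots,y_f)$ takes $O(nN_1\prod_{j\le f}N_j)$ values.
The points equidistant from the vertices of such a tuple form a flat of dimension $d-1-f$, and $x$ lies on this flat.
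Hence some $(d-1-f)$-flat contains
\begin{equation} \label{eq:RichFlat}
s\gtrsim np_1\prod_{j=1}^fp_j
\end{equation}
points of $\pts$.

If $m_1\gtrsim N_1$, then taking $f=0$ gives a hyperplane with $\Omega^*(n)$ points.
By \eqref{eq:Cap} we get $D^{d-1}\ell\gtrsim n^2$, and by \eqref{eq:Trivial} we have $D\gtrsim k^{\eps}$.
Together these give \eqref{eq:GoalRd}.
By (i), we may therefore assume that $m_1\approx1$.
That is,
\begin{equation} \label{eq:Product}
\tau_1\cdots\tau_e=\prod_{j=1}^{d-1} u_j^j\approx k,
\end{equation}
and in particular $\tau_1\gtrsim k^{1/e}$.

\parag{The case $e\le d-2$.}
Taking $f=e$ in \eqref{eq:RichFlat} gives a $(d-1-e)$-flat with $s\gtrsim k^{2+1/e}/D^e$ points.
If $e=d-2$, then this flat is a line, so $D^d\ell\gtrsim n^2k^{1/(d-2)}\ge n^2k^\eps$.

Next assume that $e\le d-3$.
By \eqref{eq:Cap},
\[ D^d\ell\gtrsim D^{e+1}s^2\gtrsim n^2\cdot\frac{k^{2+2/e}}{D^{e+1}}. \]
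We may assume that $D^d\le n^2k^\eps$, since otherwise \eqref{eq:GoalRd} holds.
Equivalently, $D^{d-2}\le k^{2+\eps}$.
The last fraction is then at least $k^\alpha$, where
\[ \alpha=2+\frac2e-\frac{(e+1)(2+\eps)}{d-2}. \]
This expression decreases with $e$, and at $e=d-3$ it equals $2/(d-3)-\eps\ge\eps$.
Thus \eqref{eq:GoalRd} holds.

\parag{The case $e=d-1$.}
Set $r=u_{d-1}=\tau_{d-1}$.
Taking $f=d-2$ in \eqref{eq:RichFlat} and using \eqref{eq:Product} gives
\begin{equation} \label{eq:Plain}
\ell\gtrsim np_1\prod_{j=1}^{d-2}p_j\approx\frac{n^2}{D^d}\cdot\frac{\tau_1}{r}.
\end{equation}
Since $\tau_1\ge r$, this proves \eqref{eq:GoalRd} when $d=2$.
From now on $d\ge3$.
Combining \eqref{eq:Plain} with $\ell\le D+1$ gives $D^{d-1}\gtrsim k^2$.
By \eqref{eq:Product} we also have $r^{d-1}\lesssim k$, so
\begin{equation} \label{eq:Doverr}
D/r\gtrsim k^{1/(d-1)}\ge k^\eps.
\end{equation}
When $r$ is close to $\tau_1$, the bound \eqref{eq:Plain} has no gain over $n^2/D^d$.
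To obtain a gain, we move to the dual space.

\parag{Rich lines from nearby bisectors.}
Let $X$ be the set of points $x\in\pts$ with $|E_x|\ge|E|/(2n)$.
Then $|X|\gtrsim n$.
Let $Y'$ be the multiset that contains the dual point of $\sigma_{yy'}$ for every ordered pair of distinct points $y,y'$ from a common part of $\CC_1$.
Its size is $N'=O(nN_1)$.
By (iii), every point appears in $Y'$ at most $b'=O(n/r)$ times.

For $x\in X$, each pair $(y,y')$ with $y\in E_x$ and $y'\in G_1(x,y)\setminus\{y\}$ gives an element of $Y'$ on $x^*$.
Thus the average number $m'$ of elements of $Y'$ on such a hyperplane satisfies
\[ m'\gtrsim nm_1\approx n \qquad\text{and}\qquad p':=m'/N'\gtrsim p_1. \]
We apply Lemma \ref{le:Flags} a second time, now with flats, to $Y'$ and the hyperplanes $\{x^* :\, x\in X\}$.
We mark the resulting objects with primes.
In particular, $|E'|\gtrsim nm'$.
Set $f=\min\{e',d-2\}$.

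We build a tuple as follows.
First choose $(x^*,z_0)\in E'$.
For $j=1,\ldots,f$, choose $z_j\in G'_j(x^*,z_0)$ outside the $(j-1)$-flat spanned by $z_0,\ldots,z_{j-1}$.
The points $z_0,\ldots,z_f$ are dual to $f+1$ hyperplanes through $x$ with linearly independent normals.
Next choose $y\in E_x$.
For $j=f+1,\ldots,d-2$, choose $y_j\in G_j(x,y)$ so that $y_j-y$ is outside the span of the $j$ normals obtained so far, and add the hyperplane $\sigma_{yy_j}$.
By (ii), at least half of the points of each set $G'_j$ and $G_j$ are valid choices.

The resulting $d-1$ hyperplanes meet in a line that contains $x$.
Hence at most $\ell$ points $x$ give the same tuple $(z_0,\ldots,z_f,y,y_{f+1},\ldots,y_{d-2})$.
Comparing the number of choices with the number of possible tuples, we get
\begin{equation} \label{eq:DualCount}
\ell\gtrsim\frac{nm'\prod_{j=1}^f m'_j\cdot n\prod_{j=f+1}^{d-2}m_j}{N'\prod_{j=1}^f N'_j\cdot n\prod_{j=f+1}^{d-2}N_j}
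=n\,(p')^{f+1}\prod_{j=1}^f\tau'_j\prod_{j=f+1}^{d-2}p_j.
\end{equation}

We consider the two alternatives of (i).
If $m'_1\lesssim b'$, then $\tau'_1\cdots\tau'_{d-1}=m'/m'_1\gtrsim r$.
The numbers $\tau'_j$ are non-increasing, and they equal 1 for $j>e'$.
Therefore
\[ \prod_{j=1}^f\tau'_j=\prod_{j=1}^{d-2}\tau'_j\gtrsim r^{(d-2)/(d-1)}=r^{(d-1)\eps}. \]
If instead $m'_1\gtrsim N'_1$, then $p'\tau'_1\gtrsim1$, so $(p')^{f+1}\prod_{j\le f}\tau'_j\gtrsim(p')^f$.
(When $f=0$, we have $\tau'_1=1$.)
In both cases, \eqref{eq:DualCount} together with $p'\gtrsim p_1\ge p_j$ improves \eqref{eq:Plain} to
\[ \ell\gtrsim\frac{n^2}{D^d}\cdot\frac{\tau_1}{r}\cdot\min\left\{r^{(d-1)\eps},\ \frac1{p_1}\right\}. \]

It remains to check both terms of the minimum.
For $j\le d-2$ we have $j\eps\le1$, so \eqref{eq:Product} gives
\[ \frac{\tau_1}{r}\cdot r^{(d-1)\eps}=u_{d-1}^{(d-1)\eps}\prod_{j=1}^{d-2}u_j\ge\Big(\prod_{j=1}^{d-1}u_j^j\Big)^{\eps}\approx k^\eps. \]
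By \eqref{eq:Doverr}, we also have $\tau_1/(rp_1)\approx D/r\gtrsim k^\eps$.
This proves \eqref{eq:GoalRd} and completes the proof of Theorem \ref{th:Rd}. \qed

\section{The structure of near-optimal sets} \label{sec:Structure}

We now apply the two distance bounds to large subsets of a near-optimal set.

\begin{proof}[Proof of Theorem \ref{th:Structure}]
Let $\pts'\subseteq\pts$ consist of $n'\ge n/\log n$ points, and let $\ell$ be the maximum number of collinear points of $\pts'$.
Note that $D(\pts')\le D=O(n^{2/d})$.

Assume first that $d=3$.
Either $\ell>(n')^{1/3}\gtrsim n^{1/3}$, or Theorem \ref{th:R3} applies and gives
\[ \ell\gtrsim n^{9/4}/D^{25/8}\gtrsim n^{9/4-25/12}=n^{1/6}. \]
When $d\ge4$, Theorem \ref{th:Rd} gives
\[ \ell\gtrsim n^{2+\eps}/D^{d+\eps}\gtrsim n^{\eps(d-2)/d}=n^{c_d}. \]
Taking $\pts'=\pts$ proves the first assertion.
For the second, we repeatedly remove the points on a richest line, as long as at least $n/\log n$ points remain.
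Each step removes $\Omega^*(n^{c_d})$ points, so there are $O^*(n^{1-c_d})$ steps.
\end{proof}

In both displayed bounds the exponent of $D$ is smaller than $d+1$.
This proves Remark (iii) of the introduction.

\begin{thebibliography}{99}

\bibitem{APST04}
B.\ Aronov, J.\ Pach, M.\ Sharir, and G.\ Tardos,
Distinct distances in three and higher dimensions,
\emph{Combin.\ Probab.\ Comput.} {\bf 13} (2004), 283--293.

\bibitem{BES19}
S.\ Bardwell-Evans and A.\ Sheffer,
A reduction for the distinct distances problem in $\RR^d$,
\emph{J.\ Combin.\ Theory Ser.\ A} {\bf 166} (2019), 171--225.

\bibitem{BK03}
P.\ Brass and C.\ Knauer,
On counting point-hyperplane incidences,
\emph{Comput.\ Geom.} {\bf 25} (2003), 13--20.

\bibitem{EGS90}
H.\ Edelsbrunner, L.\ Guibas, and M.\ Sharir,
The complexity of many cells in arrangements of planes and related problems,
\emph{Discrete Comput.\ Geom.} {\bf 5} (1990), 197--216.

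\bibitem{ET05}
Gy.\ Elekes and Cs.\ D.\ T\'oth,
Incidences of not-too-degenerate hyperplanes,
\emph{Proc.\ 21st Annu.\ Sympos.\ Comput.\ Geom.} (2005), 16--21.

\bibitem{erd46}
P.\ Erd\H os,
On sets of distances of $n$ points,
\emph{Amer.\ Math.\ Monthly} {\bf 53} (1946), 248--250.

\bibitem{erd86}
P.\ Erd\H os,
On some metric and combinatorial geometric problems,
\emph{Discrete Math.} {\bf 60} (1986), 147--153.

\bibitem{GK15}
L.\ Guth and N.\ H.\ Katz,
On the Erd\H os distinct distances problem in the plane,
\emph{Ann.\ of Math.} {\bf 181} (2015), 155--190.

\bibitem{Mat92}
J.\ Matou\v sek,
Efficient partition trees,
\emph{Discrete Comput.\ Geom.} {\bf 8} (1992), 315--334.

\bibitem{OAI26}
OpenAI,
The higher-dimensional Erd\H os distinct-distances conjecture,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PA95}
J.\ Pach and P.\ K.\ Agarwal,
\emph{Combinatorial Geometry},
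Wiley, New York, 1995.

\bibitem{SZZ16}
A.\ Sheffer, J.\ Zahl, and F.\ de Zeeuw,
Few distinct distances implies no heavy lines or circles,
\emph{Combinatorica} {\bf 36} (2016), 349--364.

\bibitem{SoT12}
J.\ Solymosi and T.\ Tao,
An incidence theorem in higher dimensions,
\emph{Discrete Comput.\ Geom.} {\bf 48} (2012), 255--280.

\bibitem{ST01}
J.\ Solymosi and Cs.\ D.\ T\'oth,
Distinct distances in the plane,
\emph{Discrete Comput.\ Geom.} {\bf 25} (2001), 629--634.

\bibitem{SV08}
J.\ Solymosi and V.\ H.\ Vu,
Near optimal bounds for the Erd\H os distinct distances problem in high dimensions,
\emph{Combinatorica} {\bf 28} (2008), 113--125.

\bibitem{Szekely97}
L.\ A.\ Sz\'ekely,
Crossing numbers and hard Erd\H os problems in discrete geometry,
\emph{Combin.\ Probab.\ Comput.} {\bf 6} (1997), 353--358.

\bibitem{SzT83}
E.\ Szemer\'edi and W.\ T.\ Trotter,
Extremal problems in discrete geometry,
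\emph{Combinatorica} {\bf 3} (1983), 381--392.

\bibitem{TYZ26}
J.\ Tidor, H.-H.\ H.\ Yu, and D.\ Zakharov,
The Erd\H os distinct distances problem in $\RR^3$,
arXiv:2608.14454.

\end{thebibliography}

\end{document}
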